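\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F_2}
\newcommand{\tl}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\bew}{\noindent{\em Proof:}}
\newcommand{\eb}{\hfill q.e.d.\bigskip}

\title[Tilings and their smooth algebras]{Topological equivalence of tilings and their smooth algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two aperiodic tilings of finite type in dimension at most five are
topologically equivalent whenever their smooth algebras of observables are
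isomorphic as complex algebras. This fails in every dimension above five.
In all dimensions the smooth algebras are Morita equivalent precisely when
the groupoids of the tilings are equivalent.
\end{abstract}

\maketitle

\section*{Introduction}

A tiling which models an aperiodic solid can be studied through its patterns or
through the observables of a particle hopping between its tiles. Kellendonk
\cite{Ke} built a groupoid from the patterns. He proved that two tilings of finite
type have isomorphic groupoids exactly if they are topologically equivalent, that
is, related by mutually inverse local derivation rules. He also pointed out that
the \CA\ of observables is too coarse for such a statement. The groupoid is
recovered from it only after the diagonal, the subalgebra of potentials, has been
singled out.

Reconstruction from an algebra with a given diagonal is now well understood, both
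for \CA s \cite{Ku,Re,CRST} and for rings \cite{St}. For $L^p$-operator algebras
with $p\neq2$ \cite{CGT,GPT} and for $\ell^1$-crossed products \cite{GR} the
diagonal need not be given, but the isomorphism has to be isometric, which forces
it to preserve the diagonal. Phillips \cite{Ph} asked, for minimal diffeomorphisms,
how much of the dynamics is retained by the smooth crossed product. It is known to
separate some systems which have the same \CA\ \cite{Li}.

We answer the corresponding question for tilings, with no assumption on the
diagonal or on a norm. The smooth algebra consists of the observables whose hopping
amplitudes decay rapidly. Our main result, Theorem~\ref{main}, says that aperiodic
tilings of finite type in dimension $d\le5$ are topologically equivalent if and
only if their smooth algebras are isomorphic. The isomorphism is not required to
be continuous or to respect the involution. It is also enough to have an
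isomorphism of the \CA s which sends potentials to H\"older continuous elements.
Neither repetitivity nor unique ergodicity is assumed. Theorem~\ref{six} shows that
five is the exact bound, and Theorem~\ref{alldim} classifies the smooth algebras
in every dimension, up to isomorphism and up to Morita equivalence.

Several ideas come from elsewhere. Locating the image of a rank one projection by a
large matrix entry is the basic device in the rigidity theory of uniform Roe
algebras \cite{SpW,WW,BBFKVW}. There the diagonal is $\ell^\infty$ and contains
these projections. Here it contains none, and the locations must be shown to depend
continuously on the tiling. Krutoy \cite{Kr} relates bijective rigidity of uniform
Roe algebras to injectivity of the map $H_0\to K_0$, and this map plays the same
role below. That the integral homology and the $K$-theory of a principal groupoid
can differ was shown by Deeley \cite{De}; see \cite{Ma2} for the present state of
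this question for $\Z^d$-actions.

The first section introduces the algebras. In the second we recover the groupoid,
up to a change in the number of tiles, from a sufficiently local representation of
its algebra. The third section controls the number of tiles by $K$-theory and
contains the main theorem. The fourth constructs the counterexamples, and the last
one draws consequences for the invariants of tilings.

\section{The algebras of a tiling}

\subsection{The groupoid}

Tilings are understood as in \cite{Ke}: tiles may be decorated, and patterns are
compared by translation. All our tilings are of finite type, so that there are
finitely many pattern classes of any given size. Let $\tl$ be a tiling of $\R^d$
and choose a puncture in the interior of each tile class. Let $X$ be the compact,
totally disconnected space of tilings which have a puncture at $0$ and whose
patterns all occur in $\tl$. We write $\Lambda_x$ for the set of punctures of
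$x\in X$. These sets are uniformly discrete and relatively dense, uniformly in $x$,
and their union meets every ball in a finite set. The groupoid of $\tl$ is
$$\G=\{(x,v)\mid x\in X,\ v\in\Lambda_x\},\qquad r(x,v)=x,\quad s(x,v)=x-v .$$
We call $|v|$ the length of $(x,v)$. The arrows of length at most $R$ form a compact
set. A bisection is a subset of $\G$ on which $r$ and $s$ are injective. The
following theorem is our only use of local derivation rules.

\begin{thm}[{\cite[Section 2.2]{Ke}}]\label{kel}
Two tilings of finite type are topologically equivalent if and only if their
groupoids are isomorphic as topological groupoids.
\end{thm}

From now on all tilings are {\em aperiodic}, meaning that no $x\in X$ has a nonzero
period. For a repetitive tiling this just says that $\tl$ has none. The groupoid is
then principal: an arrow is determined by its range and source. A second tiling
$\tl'$ will have the space $Y$ and the groupoid $\Hh$.

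Call a continuous function $h:Y\to\{0,1,2,\dots\}$ {\em full} if it does not vanish
identically on any orbit. Let $\Hh(h)\subset\Hh\times\N\times\N$ be the groupoid
with unit space $Y(h)=\{(y,i)\mid 1\le i\le h(y)\}$ which has one arrow from
$(y',j)$ to $(y,i)$ for each arrow from $y'$ to $y$. It is again the groupoid of a
tiling. To see this, replace each puncture $v$ of $y$ by $h(y-v)$ nearby points,
colour these by their number and by a large pattern around $v$, and take the
decorated Voronoi tiling. For a constant $h=N$ we denote this tiling by $\tl'(N)$.
One may think of it as $\tl'$ with each tile cut into $N$ pieces.

Every local homeomorphism $\sigma:X\to Y$ can be identified with the projection
$Y(h)\to Y$ for $h(y)=\#\sigma^{-1}(y)$: partition $X$ into clopen sets on which
$\sigma$ is injective and number the points of each fibre accordingly. It follows
that $\G$ and $\Hh$ are {\em equivalent} in the sense of \cite{MRW} exactly if
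$\G\cong\Hh(h)$ for some full $h$.\footnote{The space implementing an equivalence
maps onto $X$ and $Y$ by local homeomorphisms. The first map has a continuous
section, and its composition with the second is the required $\sigma$.}

\subsection{The smooth algebra}

The convolution algebra $C_c(\G)$ acts on $\ell^2(\Lambda_x)$ by
$$\langle\delta_v,\pi_x(a)\delta_w\rangle=a(x-v,w-v).$$
Its completion in the norm $\sup_x\|\pi_x(a)\|$ is the \CA\ $A$ of the tiling.
Elements of $A$ are continuous functions on $\G$, and those supported on the units
form the diagonal $C(X)$. Since $\G$ is principal the $\pi_x$ are irreducible, and
$\pi_x$ is equivalent to $\pi_{x'}$ only if $x$ and $x'$ lie in one orbit. We regard
all $\ell^2(\Lambda_x)$ as subspaces of $\ell^2(\bigcup_x\Lambda_x)$. Then
$x\mapsto\pi_x(a)$ is strongly continuous.

For $k\in\R^d$ let $E_k$ be multiplication by $e^{ik\cdot v}$. The dual action
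$\alpha$ of $\R^d$ on $A$ is given by $\pi_x(\alpha_k(a))=E_k\pi_x(a)E_k^*$.

\begin{df}
The smooth algebra $A^\infty$ consists of the continuous functions $a$ on $\G$ for
which $\sup(1+|v|)^m|a(x,v)|$ is finite for every $m$.
\end{df}

These seminorms make $A^\infty$ a Fr\'echet algebra in which $C_c(\G)$ is dense.
From $\sup|a|\le\|a\|\le C\sup(1+|v|)^{d+1}|a(x,v)|$ one sees that $A^\infty$ is the
algebra of smooth vectors for $\alpha$. Hence it is closed under holomorphic
functional calculus, and so are the matrix algebras over it. In particular, a smooth
idempotent is smoothly similar to a projection, and smooth projections which are
Murray--von Neumann equivalent are so by a smooth partial isometry \cite{Bl}.

The algebras of $\tl'$ are denoted by $B$ and $B^\infty$. Those of $\Hh(h)$ are
$e_hM_n(B)e_h$ and $e_hM_n(B^\infty)e_h$, where $n\ge\max h$ and
$$e_h=\mathrm{diag}(1_{\{h\ge1\}},\dots,1_{\{h\ge n\}}).$$

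\begin{lem}\label{length}
An isomorphism of tiling groupoids induces a $*$-isomorphism of the smooth algebras.
\end{lem}
\bew\
Choosing punctures near a segment, we write any arrow of length $l$ as a product of
at most $1+l$ arrows from a fixed compact set. The lengths of the images of the
latter are bounded. So the isomorphism and its inverse change $1+l$ by at most a
constant factor, and they preserve rapid decay.\eb

The same estimate, applied to the growth of orbits, shows that tilings with
equivalent groupoids have the same dimension. The next lemma is a case of automatic
continuity for smooth algebras, for which see also \cite{EL}.

\begin{lem}\label{auto}
Let $p\in B^\infty$ be a projection. Every isomorphism
$\varphi:A^\infty\to pB^\infty p$ of complex algebras is continuous.
\end{lem}
\bew\
By the closed graph theorem we have to exclude that $a_n\to0$ and
$\varphi(a_n)\to b\neq0$. In that case a multiple $b'$ of the indicator function of
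a suitable compact open bisection satisfies $(bb')(y,0)=1$ for some $y$. Since $\Hh$
is principal, approximation of $bb'$ from $C_c(\Hh)$ gives
$\|ebb'e-e\|<1/2$, where $e$ is the indicator function of a small clopen
neighbourhood of $y$. So $e\varphi(a_n)b'e$ has spectral radius at least $1/2$ for
large $n$. It has the same nonzero spectrum as $\varphi(a_n)pb'ep=\varphi(a_na)$,
where $a=\varphi^{-1}(pb'ep)$. But the spectral radius of $\varphi(a_na)$ is at most
that of $a_na$ in $A^\infty$, which is bounded by $\|a_na\|\to0$.\eb

\subsection{Local families of operators}

The operators $E_k$ make sense on $\ell^2(I)$ whenever the elements $i$ of $I$ have
positions $c(i)\in\R^d$. A bounded family of operators $T:\ell^2(I)\to\ell^2(J)$,
where $I$ and $J$ may vary, will be called {\em local} if
$\sup_T\|E_kT-TE_k\|\to0$ as $k\to0$. For instance, $\{\pi_y(b)\}_{y\in Y}$ is local
for each $b\in B$.

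Fix a probability density $\chi$ on $\R^d$ whose Fourier transform
$\hat\chi(v)=\int e^{ik\cdot v}\chi(k)\,dk$ vanishes for $|v|\ge1$, and put
$$T^{(R)}=\int E_{k/R}\,T\,E_{k/R}^*\,\chi(k)\,dk .$$
This operator has the entries $\hat\chi\big((c(j)-c(i))/R\big)T_{ji}$, so it
connects only positions at distance less than $R$. For a local family, dominated
convergence gives
\begin{equation}\label{band}
\sup_T\|T-T^{(R)}\|\to0\qquad(R\to\infty).
\end{equation}

\section{Recovering the groupoid}\label{recover}

A {\em modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with
$\omega(t)\to0$ for $t\to0$. Throughout this section $p\in B$ is a full projection
and $\varphi:C_c(\G)\to pBp$ is a unital homomorphism of complex algebras which
satisfies:
\begin{itemize}
\item[L1] $\varphi$ has dense range and is injective on $C(X)$;
\item[L2] there are $M\ge1$ and a modulus $\omega$ such that for all $f\in C(X)$
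$$\|\varphi(f)\|\le M\|f\|,\qquad
\|\alpha_k(\varphi(f))-\varphi(f)\|\le\omega(|k|)\,\|f\| .$$
\end{itemize}
We write $\rho_y=\pi_y\circ\varphi$ and $p_y=\pi_y(p)\ne0$. The plan is to
diagonalize $\rho_y(C(X))$, to show that each eigenvector sits near one tile of $y$,
and to assign that tile to its eigenvalue.

\subsection{Eigenvectors and their centres}

Average the inner product of $p_y\ell^2(\Lambda_y)$ with an invariant mean on the
abelian unitary group of $C(X)$. This gives an operator $S$ on that space, with
$M^{-1}\le S\le M$, such that $f\mapsto S\rho_y(f)S^{-1}$ is a $*$-representation
of $C(X)$. So $\rho_y$ extends to bounded Borel functions $f$ on $X$. Each
$\rho_y(f)$ is a strong limit of operators $\rho_y(f_n)$ with $f_n$ continuous and
$\|f_n\|\le\|f\|$. Therefore
\begin{equation}\label{borel}
\|\rho_y(f)\|\le M\|f\|,\qquad\|[E_k,\rho_y(f)]\|\le\omega(|k|)\,\|f\|
\end{equation}
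for all $y$ and all bounded Borel functions. A vector $\xi\neq0$ is an eigenvector
with eigenvalue $x\in X$ if $\rho_y(f)\xi=f(x)\xi$ for all $f\in C(X)$. Let $O_y$ be
the countable set of eigenvalues. The idempotent onto the eigenspace of $x$ is
$P_{y,x}=\rho_y(1_{\{x\}})$.

\begin{lem}\label{orbit}
The eigenvectors span a dense subspace of $p_y\ell^2(\Lambda_y)$. The set $O_y$ is a
single $\G$-orbit, and the eigenspaces are one dimensional. We have $O_y=O_{y'}$ if
and only if $y$ and $y'$ lie in the same $\Hh$-orbit.
\end{lem}
\bew\
Suppose that $\zeta=\rho_y(1_{X\setminus O_y})\delta_v\neq0$ for some $v$. The
spectral measure of $S\zeta$ has no atoms. So there are Borel functions $f_n$, equal
to $0$ on $O_y$ and to $\pm1$ elsewhere, which are mutually orthogonal for this
measure. The vectors $S\rho_y(f_n)\delta_v=S\rho_y(f_n)\zeta$ are then orthogonal
and of norm $\|S\zeta\|$, so $\rho_y(f_n)\delta_v$ has no convergent subsequence.
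But by (\ref{borel}) and (\ref{band}) this bounded sequence lies arbitrarily close
to finite dimensional spaces, and so it is precompact. This contradiction proves the
first claim.

Let $\xi$ have eigenvalue $x$, and let $K\subset\G$ be a compact open bisection. If
$x\notin s(K)$ then $\rho_y(1_K)\xi=0$. Otherwise let $g\in K$ have source $x$. Then
$\rho_y(1_K)\xi$ is an eigenvector with eigenvalue $r(g)$. It depends only on $g$,
because $1_K1_{s(K\cap K')}=1_{K\cap K'}$, and we call it $g\xi$. Every
$a\in C_c(\G)$ is a finite sum of products $1_Kf$ with $f\in C(X)$, so
\begin{equation}\label{action}
\rho_y(a)\xi=\sum_{s(g)=x}a(g)\,g\xi .
\end{equation}
By L1 and the irreducibility of $\pi_y$ these vectors are dense in
$p_y\ell^2(\Lambda_y)$. The eigenvalues $r(g)$ are distinct. Applying the idempotents
$P_{y,x'}$ we obtain the second claim.

Thus $P_{y,x}=\xi_{y,x}\langle\eta_{y,x},\cdot\rangle$ with $\|\xi_{y,x}\|=1$,
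$\|\eta_{y,x}\|\le M$, and both vectors in the range of $p_y$. The functional
$b\mapsto\langle\eta_{y,x},\pi_y(b)\xi_{y,x}\rangle$ does not change when $b$ is
replaced by $pbp$. By (\ref{action}) it takes the value $a(x,0)$ on $\varphi(a)$, so
it is determined by $x$. If $x\in O_y\cap O_{y'}$, the irreducible representations
$\pi_y$ and $\pi_{y'}$ therefore have a common nonzero matrix coefficient. Then they
are equivalent, and $y$ and $y'$ lie in one orbit. The converse holds because
translation by $v$ intertwines $\pi_y$ and $\pi_{y-v}$.\eb

We keep the notation $\xi_{y,x}$, $\eta_{y,x}$. Up to a phase we have
$\xi_{y-v,x}(w)=\xi_{y,x}(w+v)$.

\begin{lem}\label{centre}
There is $\delta>0$ such that every $\xi=\xi_{y,x}$ has a {\em centre}, by which we
mean a puncture $v$ with $|\xi(v)|>\delta$. Moreover
$\sum_{|w-v|>R}|\xi(w)|^2\to0$ as $R\to\infty$, uniformly in $y$, $x$ and the
centre $v$.
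\end{lem}
\bew\
By (\ref{borel}) the vector $E_k\xi$ has distance at most $\omega(|k|)$ from
$P_{y,x}E_k\xi\in\C\xi$. Hence
$|\langle\xi,E_k\xi\rangle|^2\ge1-\omega(|k|)^2$. With $m(v)=|\xi(v)|^2$ we get
$$\sum_{|v-w|<R}m(v)m(w)\ \ge\ \int|\langle\xi,E_{k/R}\xi\rangle|^2\chi(k)\,dk
\ \ge\ 1-\epsilon_R,$$
where $\epsilon_R=\int\min\{1,\omega(|k|/R)^2\}\chi(k)\,dk$ tends to $0$. So some
ball of radius $R$ has $m$-mass at least $1-\epsilon_R$. Fix $R_0$ with
$\epsilon_{R_0}\le1/2$, and let $n_0$ bound the number of punctures in a ball of
radius $R_0$. Then $\delta=1/(2\sqrt{n_0})$ has the first property. Once
$\epsilon_R<\delta^2$, the ball of radius $R$ found above contains every centre,
which gives the second.\eb

\begin{lem}\label{compact}
Let $y_n\to y$ and $x_n\in O_{y_n}$, and suppose that the $\xi_{y_n,x_n}$ have centres
in a fixed bounded set. Along a subsequence, $x_n$ converges to some $x\in O_y$ and
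$\xi_{y_n,x_n}$ converges in norm to a unit multiple of $\xi_{y,x}$. Furthermore,
every point of $X$ belongs to some $O_y$.
\end{lem}
\bew\
The vectors form a precompact set by Lemma~\ref{centre}. If they converge to $\xi$
and $x_n\to x$, strong continuity gives $\rho_y(f)\xi=f(x)\xi$. This is the first
statement. Translating each tiling so that a centre lies at $0$, we deduce that
$\bigcup_yO_y$ is closed. If $f\in C(X)$ vanishes on this set, then $\rho_y(f)=0$ for
all $y$ by Lemma~\ref{orbit}, and $f=0$ by L1. So the set is all of $X$.\eb

\subsection{The change of basis}

Choose a centre $c(x)$ of $\xi_{y,x}$ as the position of $x\in O_y$. Define
$$U_y:\ell^2(O_y)\to\ell^2(\Lambda_y),\quad U_y\delta_x=\xi_{y,x},\qquad
(V_y\zeta)(x)=\langle\eta_{y,x},\zeta\rangle .$$
The vectors $S\xi_{y,x}$ are orthogonal, with norms between $M^{-1}$ and $M$. Hence
$U_y$ and $V_y$ have norm at most $M^2$, and $V_yU_y=1$, $U_yV_y=p_y$. Since
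$\sum_x|\xi_{y,x}(v)|^2=\|U_y^*\delta_v\|^2\le M^4$, a puncture is a centre for at most
$M^4/\delta^2$ eigenvalues.

\begin{lem}\label{basis}
The families $\{U_y\}$ and $\{V_y\}$, taken over all $y$ and all choices of centres
and phases, are local.
\end{lem}
\bew\
We omit the index $y$ and write $E'_k$ for the operator $E_k$ of $\ell^2(O_y)$. Put
$D_k=VE_kU$. For a function $f$ of modulus one on $O_y$ we have $Uf=\rho(f)U$ and
$fV=V\rho(f)$. So $[D_k,f]=V[E_k,\rho(f)]U$ has norm at most $M^4\omega(|k|)$.
Averaging $fD_kf^{-1}$ over the compact group of all such $f$ shows that $D_k$ is
within $M^4\omega(|k|)$ of its diagonal part. The diagonal entries satisfy
$$|\langle\eta_x,E_k\xi_x\rangle-e^{ik\cdot c(x)}|
\le M\|(E_k-e^{ik\cdot c(x)})\xi_x\|,$$
which tends to $0$ uniformly as $k\to0$ by Lemma~\ref{centre}. Thus
$\|D_k-E'_k\|\to0$ uniformly. The lemma follows from (\ref{borel}), applied to
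$p_y=\rho(1)$, and from the identities
\begin{align*}
E_kU-UE'_k&=[E_k,p_y]U+U(D_k-E'_k),\\
VE_k-E'_kV&=-V[E_k,p_y]+(D_k-E'_k)V .
\end{align*}
\eb

\subsection{Continuous dependence on the tiling}

Consider the set
$$L=\{(x,y)\in X\times Y\mid x\in O_y,\ |\xi_{y,x}(0)|>\delta\}.$$
It projects onto $X$ by Lemmas~\ref{centre} and~\ref{compact}.

\begin{lem}\label{etale}
The projections $L\to X$ and $L\to Y$ are local homeomorphisms.
\end{lem}
\bew\
We show that they are locally injective and open at a point $(x,y)\in L$.

{\em Local injectivity.} Let $(x_n,y_n)$ and $(x'_n,y'_n)$ be distinct points of $L$,
both converging to $(x,y)$. Suppose first that $x_n=x'_n$ for all $n$. Then
$y'_n=y_n-v_n$ with $v_n\ne0$, and both $0$ and $v_n$ are centres of
$\xi_{y_n,x_n}$. By Lemma~\ref{centre} the $v_n$ are bounded, so some value is taken
infinitely often. This value is a nonzero period of $y$, which is impossible.
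Suppose next that $y_n=y'_n$ for all $n$. By Lemma~\ref{compact} we may pass to a
subsequence and adjust phases so that $\xi_n=\xi_{y_n,x_n}$ and
$\xi'_n=\xi_{y_n,x'_n}$ have the same limit. This contradicts
$1=\|P_{y_n,x_n}(\xi_n-\xi'_n)\|\le M\|\xi_n-\xi'_n\|$.

{\em Openness of $L\to X$.} Let $x_n\to x$. It suffices to lift a subsequence to a
sequence in $L$ converging to $(x,y)$. Choose $(x_n,y'_n)\in L$. Along a subsequence
$y'_n\to y'$ with $x\in O_{y'}$, and the eigenvectors converge as in
Lemma~\ref{compact}. By Lemma~\ref{orbit} we have $y=y'-v$ for some
$v\in\Lambda_{y'}$. For large $n$ the tilings $y_n=y'_n-v$ lie in $Y$. They converge
to $y$, and $|\xi_{y_n,x_n}(0)|\to|\xi_{y,x}(0)|>\delta$. So $(x_n,y_n)\in L$
eventually.

{\em Openness of $L\to Y$.} Let $y_n\to y$. Put $\eta=\eta_{y,x}$ and choose
$v\in\Lambda_y$ with $\eta(v)\ne0$. By Lemma~\ref{basis} and (\ref{band}) there is
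$R$ such that, for all large $n$,
$$\|p_{y_n}\delta_v-U_{y_n}V_{y_n}^{(R)}\delta_v\|\le|\eta(v)|/(2M).$$
The second vector is a combination, with coefficients bounded by $M$, of eigenvectors
which have a centre within $R$ of $v$. The number of these is bounded independently
of $n$. Pass to a subsequence along which this number is constant and all
coefficients, eigenvalues and eigenvectors converge (Lemma~\ref{compact}). In the
limit, $p_y\delta_v$ is within $|\eta(v)|/(2M)$ of a combination of the limiting
eigenvectors. Now $|\langle\eta,p_y\delta_v\rangle|=|\eta(v)|$ and $\|\eta\|\le M$,
while $\eta$ annihilates all eigenvectors with eigenvalue different from $x$. So one
of the limiting eigenvalues is $x$. The corresponding $x_n\in O_{y_n}$ satisfy
$x_n\to x$ and $|\xi_{y_n,x_n}(0)|\to|\xi_{y,x}(0)|>\delta$. Hence $(x_n,y_n)\in L$
eventually.\eb

\begin{thm}\label{structure}
Let $\varphi$ satisfy L1 and L2. Then there are a full function $h$ on $Y$ and an
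isomorphism $\theta:\G\to\Hh(h)$, and $e_h$ is Murray--von Neumann equivalent to $p$.
More precisely, there are a row $u$ and a column $u'$ over $B$ with $uu'=p$ and
$u'u=e_h$, and a continuous cocycle $\lambda:\G\to\C\setminus\{0\}$, such that
\begin{equation}\label{form}
\varphi(a)=u\,\big((\lambda\cdot a)\circ\theta^{-1}\big)\,u'
\qquad\text{for all }a\in C_c(\G).
\end{equation}
\end{thm}
\bew\
Since $X$ is compact and totally disconnected, the surjective local homeomorphism
$L\to X$ has a continuous section $x\mapsto(x,\sigma(x))$. Its image is open in $L$,
so $\sigma:X\to Y$ is a local homeomorphism. We use it to identify $X$ with $Y(h)$.
By Lemma~\ref{orbit}, $O_y$ is the preimage under $\sigma$ of the orbit of $y$. Hence
$h$ is full, and $\G$ and $\Hh(h)$ have the same orbits. Both are principal, so
there is a unique algebraic isomorphism $\theta:\G\to\Hh(h)$ which is the identity on
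$X$. From now on we fix the centre $c(x)$ of $\xi_{y,x}$ by $\sigma(x)=y-c(x)$, and
its phase by $\xi_{y,x}(c(x))>0$.

Let $K\subset\G$ be a compact open bisection, and let $g\in K$ go from $x$ to $x'$.
With $y=\sigma(x)$ we have
\begin{equation}\label{cocycle}
\rho_y(1_K)\xi_{y,x}=\lambda(g)\,\xi_{y,x'},\qquad
|\lambda(g)|\ge\|\varphi(1_{K^{-1}})\|^{-1}.
\end{equation}
The entry of this vector at $c(x')$ is thus bounded away from $0$, uniformly on $K$.
On the other hand $\xi_{y,x}$ has centre $0$ and the family $\{\rho_y(1_K)\}_y$ is
local. So Lemma~\ref{centre} and (\ref{band}) show that $|c(x')|$ is bounded on $K$.
This is the length of the arrow of $\Hh$ underlying $\theta(g)$, so $\theta(K)$ is
relatively compact. The graph of $\theta$ is closed, because $\theta$ commutes with
the continuous injections $(r,s)$ into $X\times X$. Therefore $\theta$ is continuous.
As $r$ is a local homeomorphism on both groupoids and $r\circ\theta=r$, it is also
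open.

By Lemma~\ref{compact} and our choice of phase, $x\mapsto\xi_{\sigma(x),x}$ is norm
continuous. Hence
$$u_i(y,w)=\begin{cases}\xi_{y,(y-w,i)}(0)&\text{if }i\le h(y-w),\\
0&\text{otherwise}\end{cases}$$
defines continuous functions $u_1,\dots,u_n$ on $\Hh$, where $n=\max h$. Identify
$\ell^2(O_y)$ with the range of $\pi_y(e_h)$. Then the matrix of the row $u=(u_i)$ in
the representation $\pi_y$ is $U_y$. The operators $U_y^{(R)}$ come in the same way
from a row over $C_c(\Hh)$. By Lemma~\ref{basis} and (\ref{band}), $u$ is therefore a
row over $B$. The $U_y$ are uniformly bounded below and have the same range as $p_y$.
So $u^*u$ is invertible in $e_hM_n(B)e_h$, and $u(u^*u)^{-1/2}$ is a partial isometry
from $e_h$ to $p$.

Put $u'=(u^*u)^{-1}u^*$, so that $\pi_y(u')=V_y$. By (\ref{action}) and
(\ref{cocycle}), $u'\varphi(a)u$ is the function $(\lambda\cdot a)\circ\theta^{-1}$.
This gives (\ref{form}). It also shows that $\lambda$ is multiplicative and, on taking
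$a=1_K$, that it is continuous.\eb

\section{Topological equivalence and the smooth algebra}

\subsection{Classification in arbitrary dimension}

\begin{thm}\label{alldim}
Let $\tl$ and $\tl'$ be aperiodic tilings of finite type. The complex algebras
$A^\infty$ and $B^\infty$ are Morita equivalent if and only if $\G$ and $\Hh$ are
equivalent. Moreover, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $A^\infty$ and $B^\infty$ are $*$-isomorphic.
\item[(b)] $A^\infty$ and $B^\infty$ are isomorphic as complex algebras.
\item[(c)] There are a $*$-isomorphism $\varphi:A\to B$ and a modulus $\omega$ such
that for each $f\in C(X)$
$$\sup_{k\ne0}\ \|\alpha_k(\varphi(f))-\varphi(f)\|/\omega(|k|)<\infty .$$
\item[(d)] $\G\cong\Hh(h)$ for a full $h$ such that $e_h$ is Murray--von Neumann
equivalent to the unit of $B$.
\end{itemize}
\end{thm}
\bew\
If $\G\cong\Hh(h)$, then $A^\infty$ is $*$-isomorphic to $e_hM_n(B^\infty)e_h$ by
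Lemma~\ref{length}. Finitely many compact open bisections suffice to move all of $Y$
into the support of $h$. So $e_h$ generates $M_n(B^\infty)$ as an ideal, and the
algebras are Morita equivalent. If (d) holds, a smooth partial isometry from $e_h$
to $1$ gives (a).

Conversely, a Morita equivalence gives an isomorphism
$\varphi:A^\infty\to pM_n(B^\infty)p$ with a full idempotent $p$, which we may take to
be a projection. Replacing $\tl'$ by $\tl'(n)$ we may assume $n=1$. By
Lemma~\ref{auto}, $\varphi$ is continuous. Since $C_c(\G)$ is dense in $A^\infty$,
L1 holds. The unit ball of $C(X)$ is bounded in $A^\infty$, so its image is bounded in
$B^\infty$, and L2 holds with a linear modulus. Theorem~\ref{structure} shows that the
groupoids are equivalent. The case $p=1$ shows that (b) implies (d).

Clearly (a) implies (b). It also implies (c), with $\omega(t)=t$, because a
$*$-isomorphism of the smooth algebras preserves spectral radii and hence
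$C^*$-norms. Finally, in (c) the uniform boundedness principle gives L2, and L1 is
clear. So (c) implies (d) by Theorem~\ref{structure}.\eb

Condition (c) concerns only $\varphi$ and asks nothing of its inverse. It holds, for
example, if $\varphi$ maps $C(X)$ into the elements which are H\"older continuous for
the dual action with some fixed positive exponent.

\subsection{Counting tiles}

The group of coinvariants $H_0(\G)$ is the quotient of $C(X,\Z)$ by the subgroup
generated by the functions $1_{r(K)}-1_{s(K)}$, where $K$ is a compact open bisection.
Summation over the index $i$ identifies $H_0(\Hh(h))$ with $H_0(\Hh)$ and sends the
class of the constant function $1$ to $[h]$. We have to decide when the $K_0$-class of
$e_h$ determines $[h]$.

Let $Z$ be a free $\Z^d$-subshift, $\Zz=Z\rtimes\Z^d$ its groupoid, and
$\Omega(Z)=(Z\times\R^d)/\Z^d$ its suspension. The cubes $Z\times(0,1)^d$ identify
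$H_0(\Zz)$ with the top \v Cech cohomology group $\check H^d(\Omega(Z);\Z)$. Let
$$\mu:H_0(\Zz)\to K_0(C(Z)\rtimes\Z^d),\qquad\mu[h]=[e_h],$$
be the natural map. We write $\Sq^3_\Z$ for the integral Steenrod operation
$\beta\circ\Sq^2\circ(\text{reduction mod }2)$, where $\beta$ is the Bockstein map.
Its values are annihilated by $2$, and it reduces to $\Sq^3$ modulo $2$.

\begin{lem}\label{kernel}
The kernel of $\mu$ is a torsion group which contains
$\Sq^3_\Z\,\check H^{d-3}(\Omega(Z);\Z)$. It equals this subgroup if $d\le7$, and it is
zero if $d\le5$.
\end{lem}
\bew\
We first recall how $\mu$ is seen on $\Omega=\Omega(Z)$; compare \cite{SB}. For a
\CA\ $D$ with an action of $\Z^d$, Green's imprimitivity theorem and Connes' Thom
isomorphism identify $K_0(D\rtimes\Z^d)$ with $K_d$ of the mapping torus, naturally
in $D$ \cite{Co,Bl}. Apply this to the equivariant inclusion
$$c_0(\Z^d)\otimes C(Z)\to\mathcal K(\ell^2(\Z^d))\otimes C(Z),$$
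with the diagonal actions. The rank one projection at $0$ cuts out the full corners
$C(Z)$ and $C(Z)\rtimes\Z^d$ of the two crossed products, and on these we obtain the
canonical inclusion. The first mapping torus is $C_0(Z\times\R^d)$, which has the same
$K$-theory as its ideal $C_0(Z\times(0,1)^d)$. The second consists of the compact
endomorphisms of the Hilbert bundle formed by the $\ell^2$-spaces of the fibres of
$Z\times\R^d\to\Omega$. It is Morita equivalent to $C(\Omega)$, and on the ideal just
mentioned the inclusion corresponds to extension by zero. So a function has zero image
under $\mu$ exactly if it lies in the kernel of
\begin{equation}\label{edge}
C(Z,\Z)=K^d(Z\times(0,1)^d)\to K^d(\Omega).
\end{equation}

Now $\Omega$ is an inverse limit of finite $d$ dimensional complexes $\Gamma$ whose
top cells are cubes labelled by patterns of increasing size \cite{Sa}. Both
$K$-theory and \v Cech cohomology are continuous, and (\ref{edge}) is the limit of the
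maps $K^d(\Gamma,\Gamma^{(d-1)})\to K^d(\Gamma)$. These factor through
$H^d(\Gamma;\Z)$. The kernel on $H^d(\Gamma;\Z)$ is built from the images of the
differentials $d_3,d_5,\dots$ of the Atiyah--Hirzebruch spectral sequence, where $d_j$
starts in degree $d-j$. These images are torsion, and $d_3=\Sq^3_\Z$ \cite{AH}. A class
of degree $0$, $1$ or $2$ is, on each component, pulled back from a point, a circle or
a complex projective space, so all differentials vanish on it. For $d\le7$ only $d_3$
can therefore contribute, and for $d\le5$ none can.\eb

\subsection{The main theorem}

We use two published results. By Sadun and Williams \cite{SW}, the hull of a tiling of
finite type by polytopes meeting face to face is homeomorphic to the suspension of a
$\Z^d$-subshift. By Matui \cite[Lemma 6.3 and Theorem 6.12]{Ma1}, the following holds
for the groupoid of a free $\Z^d$-action on a compact, metrizable, totally disconnected
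space. If two clopen sets meet every orbit and have the same class in $H_0$, then they
are the source and the range of a compact open bisection.

\begin{thm}\label{main}
Let $\tl$ and $\tl'$ be aperiodic tilings of finite type, and let $d$ be the dimension
of $\tl'$. If $d\le5$, then $\tl$ and $\tl'$ are topologically equivalent if and only
if their smooth algebras are isomorphic as complex algebras, and also if and only if
condition (c) of Theorem~\ref{alldim} holds.

For arbitrary $d$, either of these two conditions implies that $\tl(N)$ and $\tl'(N)$
are topologically equivalent for some $N\ge1$. One can take $N=2$ if $d\le7$, and $N=1$
if $H_0(\Hh)$ is torsion free.
\end{thm}
\bew\
Topological equivalence implies condition (a), and hence (b) and (c), by
Theorem~\ref{kel} and Lemma~\ref{length}.

Conversely, assume (d). Passing to the decorated Voronoi tiling does not change $\Hh$,
so the hull of $\tl'$ is homeomorphic to $\Omega(Z)$ for a subshift $Z$. The
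homeomorphism respects the leaves, which are the path components. Thus $\Hh$ and $\Zz$
belong to two complete transversals of one lamination, and they are equivalent. In
particular $Z$ is free. Write $\Hh\cong\Zz(h_1)$. Then
$$\G\cong\Hh(h)\cong\Zz(h_2),\qquad h_2(z)=\sum_{i\le h_1(z)}h(z,i).$$
The embedding of $B$ as a corner of a matrix algebra over $C(Z)\rtimes\Z^d$ sends $[1]$
to $\mu[h_1]$ and $[e_h]$ to $\mu[h_2]$. By (d) these classes agree.
Lemma~\ref{kernel} gives $[Nh_1]=[Nh_2]$ for some $N\ge1$, with $N=1$ if $d\le5$ or if
$H_0$ is torsion free, and with $N=2$ if $d\le7$.

Choose $n\ge\max(Nh_1,Nh_2)$. The groupoid $\Zz(n)$ is again that of a free
$\Z^d$-action: let the first generator raise the index $i$ cyclically and shift $z$
only on passing from $n$ to $1$. The sets $Z(Nh_1)$ and $Z(Nh_2)$ are clopen in its unit
space, meet every orbit, and have the same class in $H_0$. Conjugation by the bisection
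from Matui's theorem is an isomorphism $\Zz(Nh_1)\cong\Zz(Nh_2)$. These are the
groupoids of $\tl'(N)$ and $\tl(N)$, and Theorem~\ref{kel} applies.\eb

\section{Dimension six and higher}

By Lemma~\ref{kernel} we should look for a subshift on which $\Sq^3_\Z$ is nontrivial in
the top degree. Such behaviour is easy to arrange for an action on a manifold. We
transfer it to a subshift by cutting the manifold along generic hypersurfaces. The
filtration used for this is modelled on the computation of the cohomology of projection
tilings in \cite{FHK}.

\subsection{Cutting a manifold}

\begin{lem}\label{cut}
Let $\Z^d$ act smoothly, freely and minimally on a closed connected manifold $\Sigma$.
Then there is an extension $\hat\Sigma\to\Sigma$ which is an inverse limit of free
minimal subshifts and for which
$$\check H^d(\Omega(\Sigma);\F)\to\check H^d(\Omega(\hat\Sigma);\F)$$
is injective.
\end{lem}
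\bew\
Let $I=\Z^d\times\N$. Given smooth real functions $g_1,g_2,\dots$ on $\Sigma$, write
$g_i(y)=g_j(n\cdot y)$ for $i=(n,j)\in I$. We choose them so that
\begin{itemize}
\item[G1] for each finite $J\subset I$, zero is a regular value of
$(g_i)_{i\in J}:\Sigma\to\R^J$;
\item[G2] for $y\ne y'$ there is $j\in\N$ with $g_j(y)>0>g_j(y')$.
\end{itemize}
This is possible by Baire's theorem in $C^\infty(\Sigma)^\N$. For fixed $J$, condition G1
is open. It is dense by parametric transversality: embed $\Sigma$ in a Euclidean space
and perturb the $g_j$ by polynomials of degree at most $\#J$, which take arbitrary
values at the distinct points $n\cdot y$ involved. For G2 we impose the open and dense
condition that some $g_j$ be positive on one and negative on the other of two disjoint
closed balls, for all pairs from a countable base.

Put
$$\hat\Sigma=\{(y,\varepsilon)\in\Sigma\times\{\pm1\}^I\mid
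\varepsilon_i\,g_i(y)\ge0\text{ for all }i\},$$
with $\Z^d$ shifting the coordinates of $\varepsilon$. By G2 this compact space embeds
in $\{\pm1\}^I$. Its fibre over $y$ is $\{\pm1\}^{I(y)}$, where
$I(y)=\{i\mid g_i(y)=0\}$ has at most $\dim\Sigma$ elements by G1. The points with
$I(y)=\emptyset$ form a dense $G_\delta$ in $\Sigma$. Their preimages are dense in
$\hat\Sigma$, since by G1 any signs on $I(y)$ are attained on open sets arbitrarily
near $y$. A nonempty closed invariant subset of $\hat\Sigma$ maps onto $\Sigma$ and so
contains all these preimages. Hence $\hat\Sigma$ is minimal.

Let $Z_m$ be the minimal subshift obtained by keeping the coordinates with $j\le m$.
Then $\hat\Sigma=\varprojlim Z_m$. By G2 some $g_j$ has a zero. Over this zero the
coordinate $(0,j)$ can be changed without changing any other. So for $m\ge j$ no
$n\ne0$ acts trivially on $Z_m$. The fixed points of $n$ form a closed invariant set,
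and hence $Z_m$ is free.

It remains to compare the cohomology groups. We use sheaf cohomology \cite{Br}. Let
$\mathcal F$ be the direct image on $\Sigma$ of the constant sheaf $\F$ on $\hat\Sigma$.
For finite $J\subset I$ let $b_J$ be its global section given by the indicator function
of $\{\varepsilon_i=1\text{ for all }i\in J\}$. The stalk $\mathcal F_y$ is the space of
functions on $\{\pm1\}^{I(y)}$, and the $b_J$ with $J\subset I(y)$ are a basis of it.
For $i\notin I(y)$ the germ of $b_{\{i\}}$ at $y$ is constant. Let $\mathcal F_l$ be the
subsheaf generated by the $b_J$ with $\#J\le l$. Then $\mathcal F_0=\F$ and
$\mathcal F_{\dim\Sigma}=\mathcal F$. Comparing stalks we find
$$\mathcal F_l/\mathcal F_{l-1}=\bigoplus_{\#J=l}(\F)_{\Sigma_J},\qquad
\Sigma_J=\bigcap_{i\in J}g_i^{-1}(0),$$
where $(\F)_{\Sigma_J}$ is the constant sheaf on the closed set $\Sigma_J$, generated by
the class of $b_J$.

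Pull this filtration back to $\Sigma\times\R^d$. It is invariant, so it descends along
the covering $q:\Sigma\times\R^d\to\Omega(\Sigma)$ to a filtration $\mathcal E_l$ of the
direct image $\mathcal E$ of $\F$ under $\Omega(\hat\Sigma)\to\Omega(\Sigma)$. The group
$\Z^d$ permutes the nonempty finite subsets of $I$ freely. For $l\ge1$ the sheaf
$\mathcal E_l/\mathcal E_{l-1}$ is therefore a direct sum of sheaves
$q_!(\F)_{\Sigma_J\times\R^d}$, one for each orbit of sets $J$. The cohomology of such a
summand in degree $i$ is
$$H^i_c(\Sigma_J\times\R^d;\F)=H^{i-d}(\Sigma_J;\F),$$
which vanishes for $i<d$. On a compact Hausdorff space cohomology commutes with direct
sums. Hence $H^{d-1}(\Omega(\Sigma);\mathcal E/\mathcal E_0)=0$, and
$H^d(\Omega(\Sigma);\F)$ injects into $H^d(\Omega(\Sigma);\mathcal E)$. The latter group
is $\check H^d(\Omega(\hat\Sigma);\F)$, because
$\Omega(\hat\Sigma)\to\Omega(\Sigma)$ is proper with finite fibres.\eb

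\begin{lem}\label{class}
For every $d\ge6$ there are a free minimal $\Z^d$-subshift $Z$ and a class
$t\in H_0(\Zz)$ which is not divisible by $2$ and satisfies $\mu(t)=0$.
\end{lem}
\bew\
By Fathi and Herman \cite{FH}, a closed connected manifold with a smooth locally free
circle action carries a minimal diffeomorphism isotopic to the identity. Let $T$ be such
a diffeomorphism of $Q=\R P^5\times\R P^3$. Choose $\gamma\in\R^d$ with
$1,\gamma_1,\dots,\gamma_d$ rationally independent, and let $\Z^d$ act on
$\Sigma=Q\times\R/\Z$ by
$$n\cdot(y,\tau)=(T^{n_1}y,\ \tau+n\cdot\gamma).$$
The action is free. It is minimal because the second generator acts minimally on each
circle $\{y\}\times\R/\Z$ and $T$ is minimal. As $T$ and the rotations are isotopic to
the identity, and $T$ involves only one generator, $\Omega(\Sigma)$ is homeomorphic to
$Q\times\mathbb T^{d+1}$.

We have $H^*(Q;\F)=\F[a,b]/(a^6,b^4)$ with $a,b$ of degree one. The integral class
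$w_0=\beta(ab)$ has degree three and reduces to $a^2b+ab^2$. So $\Sq^3$ of its reduction
is
$$(a^2b+ab^2)^2=a^4b^2\ne0 .$$
Let $\kappa$ be a product of $d-6$ distinct coordinate classes of the torus, and put
$w=w_0\times\kappa\in H^{d-3}(\Omega(\Sigma);\Z)$. All Steenrod squares of positive
degree vanish on $\kappa$. By the Cartan formula, $\Sq^3_\Z w$ reduces modulo $2$ to
$a^4b^2\times\kappa\neq0$.

By Lemma~\ref{cut} this class stays nonzero on $\Omega(\hat\Sigma)$. By continuity of
\v Cech cohomology, the pull-back of $w$ to $\Omega(\hat\Sigma)$ comes from a class $w'$
on $\Omega(Z)$ for one of the free minimal subshifts $Z$ of that lemma. Then
$t=\Sq^3_\Z w'$ is nonzero modulo $2$, and $\mu(t)=0$ by Lemma~\ref{kernel}.\eb

\subsection{The tilings}

\begin{thm}\label{six}
For every $d\ge6$ there are two repetitive aperiodic tilings of $\R^d$ of finite type
which are mutually locally derivable and have $*$-isomorphic smooth algebras, but which
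are not topologically equivalent.
\end{thm}
\bew\
Take $Z$ and $t$ from Lemma~\ref{class} and fix $z\in Z$. For a continuous function
$h:Z\to\{1,2,\dots\}$ we define a tiling $\tl_h$. Cut the cube $n+[0,1]^d$, $n\in\Z^d$,
into $h(n\cdot z)$ congruent slabs normal to the first axis, and decorate each slab with
its number and with the symbol of $z$ at $n$. This tiling is of finite type, repetitive
and aperiodic, and its groupoid is $\Zz(h)$. Since $h$ depends on finitely many symbols,
all the $\tl_h$ are mutually locally derivable in the sense of \cite{BSJ}.

Let $f\in C(Z,\Z)$ represent $t$, and let $2N>\max|f|$. The projections $e_{2N}$ and
$e_{2N+f}$ have the same class in $K_0$. So they become Murray--von Neumann equivalent
after adding an identity matrix of even size to both, which amounts to increasing $N$.
For such $N$ a smooth partial isometry between them gives a $*$-isomorphism between the
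smooth algebras of $\tl_{2N}$ and $\tl_{2N+f}$.

In $H_0(\Zz(2N))$ the class of the constant function $1$ is $2[N]$, which is divisible by
$2$. In $H_0(\Zz(2N+f))$ it is $2[N]+t$, which is not. So the groupoids are not
isomorphic, and by Theorem~\ref{kel} the tilings are not topologically equivalent.\eb

\section{Consequences for the invariants of tilings}

Theorem~\ref{alldim} shows that every quantity which depends only on the equivalence
class of the groupoid is a Morita invariant of the smooth algebra. This applies to the
groupoid cohomology groups with their grading, which $K$-theory sees only modulo two. In
dimension at most five, which includes the dimensions of physical solids, every
invariant of topological equivalence is an invariant of the smooth algebra. For
decorated cubical tilings Theorem~\ref{main} takes the following form.

\begin{cor}
Two free $\Z^d$-subshifts with $d\le5$ have isomorphic transformation groupoids if and
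only if their smooth crossed products, the algebras of rapidly decreasing sequences of
continuous functions indexed by $\Z^d$, are isomorphic.
\end{cor}

Some regularity is necessary in condition (c). Already in dimension one the \CA\ retains
only the strong orbit equivalence class of a minimal system \cite{GPS}.

The examples of Theorem~\ref{six} also bear on the $L^p$-theory. The partial isometry
used there decays rapidly, so it belongs to the reduced $L^p$-operator algebra for every
$1\le p<\infty$. The $L^p$-operator algebras of the two tilings are thus isomorphic as
Banach algebras. Hence the word ``isometric'' cannot be omitted from the rigidity
theorems of \cite{CGT,GPT}, even for repetitive aperiodic tilings. The same examples
concern a question raised in \cite[Section 6.3]{Ma1}: when is equality of two full clopen
sets in $H_0$ the same as equality in $K_0$? For free $\Z^d$-subshifts,
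Lemmas~\ref{kernel} and~\ref{class} show that this always holds precisely when $d\le5$.

One case of Theorem~\ref{kel} has no counterpart here. We used aperiodicity to make the
eigenspaces one dimensional and to separate the centres in Lemma~\ref{etale}. We do not
know whether Theorem~\ref{main} remains true when the hull contains periodic tilings.

\end{document}
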